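\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the links-quivers correspondence\\ for rational links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sto\v{s}i\'c and Wedrich showed that the colored HOMFLY-PT polynomials of the rational knot $K_{u/v}$ are encoded by a symmetric quiver with $u$ vertices, and those of the rational link $L_{u/v}$ by one with $2u$ vertices. We give a short proof. After a change of basis in the skein module, the polynomial of a rational knot becomes a single entry of a product of $q$-Pascal matrices, one for each crossing, and the quiver appears when this entry is expanded. We also recover the description of the HOMFLY-PT homology of a rational knot by the vertices of its quiver.
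\end{abstract}

\section{Introduction}

Let $Q$ be the adjacency matrix of a symmetric quiver on the vertices $1,\dots,n$. Its motivic Donaldson--Thomas invariants \cite{KS,E} are extracted from the series
\[
P_Q(\mathbf{x})=\sum_{\bd\in\N^n}(-q)^{\bd\cdot Q\cdot\bd^t-\bd\cdot\bd}\prod_{i=1}^n\frac{x_i^{d_i}}{(1-q^{-2})\cdots(1-q^{-2d_i})},
\]
which makes sense for every symmetric integer matrix $Q$. For $S,A\in\Z^n$, we write $P_{Q,S,A}(x)$ for the result of the substitution $x_i\mapsto(-1)^{Q_{ii}+S_i}q^{S_i-1}a^{A_i}x$.

For a framed oriented link $L$, let $P_j(L)$ be the HOMFLY-PT invariant with every component colored by the column of $j$ boxes, divided by its value on the unknot. Kucharski, Reineke, Sto\v{s}i\'c and Su{\l}kowski \cite{KRSS1,KRSS2} conjectured that the generating function of these invariants is a series $P_{Q,S,A}$. The purpose of this paper is to give a simpler proof of the following theorems of Sto\v{s}i\'c and Wedrich \cite{SW}, which settle the case of rational links.

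\begin{theorem}\label{thm:knots}
For every rational knot $K_{u/v}$ there are a symmetric integer $u\times u$ matrix $Q$ and vectors $S,A\in\Z^u$ such that
\[
\sum_{j\geq0}\frac{P_j(K_{u/v})}{(1-q^2)\cdots(1-q^{2j})}\,x^j=P_{Q,S,A}(x).
\]
\end{theorem}

\begin{theorem}\label{thm:links}
For every oriented rational link $L_{u/v}$ there are a symmetric integer $2u\times 2u$ matrix $Q$ and vectors $S,A\in\Z^{2u}$ such that
\[
\sum_{j\geq0}P_j(L_{u/v})\,x^j=P_{Q,S,A}(x).
\]
\end{theorem}

Both statements hold in every framing. Raising the framing by one adds $1$ to all entries of $Q$, so in large framing $Q$ is the adjacency matrix of an actual quiver. This is the input for the application to LMOV integrality in \cite{SW}. The vertices also have the homological meaning found there.

\begin{theorem}\label{thm:homology}
Give $K_{u/v}$ the zero framing, and let $Q,S,A$ be the data constructed for Theorem~\ref{thm:knots}. Then the reduced HOMFLY-PT homology of $K_{u/v}$ has a basis indexed by $1,\dots,u$, whose $i$-th element has $(a,q,t)$-degree $(A_i,\,-S_i-Q_{ii},\,-Q_{ii})$.
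\end{theorem}

The difficulty in Theorem~\ref{thm:knots} lies in closing the tangle. Each crossing acts on the skein module by a $q$-Pascal matrix, and it is easy to see that the entries of a product of such matrices are given by quivers. The closure, however, is a linear functional whose values are quotients of Pochhammer symbols. In \cite{SW} the denominators are cancelled by carrying an extra Pochhammer symbol along the continued fraction. This takes three families of resummation rules for block matrices, a case analysis that threads them through the tangle, and two summation formulas for the last crossing. A second proof was given by Higgins \cite{H1,H2}. It uses the same two summation formulas, and it yields more, namely a description of $Q,S,A$ by winding numbers in configuration spaces. For the extension of the correspondence to arborescent links, see \cite{SW2}.

We avoid the cancellation by changing the basis. The Pascal matrices depend on three parameters, attached to the three endpoints that the twists move. We attach a fourth parameter to the fixed endpoint, and show that exchanging the four parameters in pairs does not change the representation of the pure braid group (Proposition~\ref{prop:symmetry}). The isomorphism preserves the trivial tangle and turns the closure into a coordinate. Hence $P_j(K_{u/v})$ is, up to a monomial, \emph{one entry} of a product of Pascal matrices (Theorem~\ref{thm:entry}). That entry has $u$ summation indices from the outset, so nothing has to be resummed.

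From skein theory we import only Wedrich's twist rules \cite{Wed1,Wed2}, on which both earlier proofs also rest, the value of the unknot and the framing factor. The closure rules are derived. Theorem~\ref{thm:homology} uses in addition Rasmussen's thinness theorem and the signature formula for alternating diagrams.

\begin{remark}
Section~\ref{sec:tangles} is a condensed form of the tangle theorem of \cite[Section 3]{SW}. The rescaling by $q$-binomials and the splitting of summation indices come from there, and Section~\ref{sec:homology} follows the strategy of \cite[Section 4.2]{SW}. The new steps are Proposition~\ref{prop:symmetry} and Theorem~\ref{thm:entry}. They were suggested by the arcs in a punctured plane of \cite{Wed1,H1}, by Lawrence's representations \cite{Law}, and by the passage between the two split bases of a Leonard pair \cite{Ter}, although no result of these theories is needed. Braid group representations by $q$-Pascal matrices appear in \cite{AK}, and a matrix formula for the uncolored polynomial of a rational link goes back to \cite{LM}. Quivers for a link are not unique, and we do not claim that ours always equal those of \cite{SW} or \cite{H2}.
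\end{remark}

\textbf{Organisation of the paper.} Section~\ref{sec:background} fixes conventions and states the twist rules. Section~\ref{sec:tangles} writes the twists as Pascal matrices and expands their products. Section~\ref{sec:links} contains the change of basis and the proofs of the three theorems. Section~\ref{sec:examples} works out two examples.

\section{Background}\label{sec:background}

\subsection{Quantum algebra}

We work over $\F=\mathbb{Q}(a,q)$. For $\bd\in\N^n$ let $|\bd|=d_1+\dots+d_n$, and put
\[
(x)_k=\prod_{i=0}^{k-1}(1-xq^{2i}),\qquad
\qb{|\bd|}{\bd}=\frac{(q^2)_{|\bd|}}{(q^2)_{d_1}\cdots(q^2)_{d_n}},\qquad
\qb{k}{h}=\qb{k}{h,k-h},\qquad
\eps_k=(-q)^{-k}q^{k^2}.
\]
Note that $\eps_{h+k}=\eps_h\eps_kq^{2hk}$ and $\eps_{k-h}/\eps_k=(-q)^hq^{h^2-2hk}$. We need the $q$-binomial theorem and its inverse,
\begin{equation}\label{eq:binom}
\sum_{i=0}^k\qb{k}{i}\eps_i\,x^i=(x)_k,\qquad\qquad
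\sum_{i=0}^k\qb{k}{i}\eps_{k-i}\,(x)_i=\eps_kx^k.
\end{equation}
The second formula follows from the first, since the coefficient of $x^h$ on its left side is $\qb{k}{h}\eps_h(1)_{k-h}$. We also need the iterated $q$-Vandermonde identity
\begin{equation}\label{eq:vdm}
\qb{|\bd|}{h}=\sum_{\mathbf{b}+\mathbf{e}=\bd,\ |\mathbf{b}|=h}q^{2\sum_{r<s}e_rb_s}\prod_r\qb{d_r}{b_r}.
\end{equation}

\begin{definition}\label{def:type}
A \emph{Gaussian} on $\N^n$ is a function $M(\bd)=(-q)^{S\cdot\bd}a^{A\cdot\bd}q^{\bd\cdot Q\cdot\bd^t}$ with $S,A\in\Z^n$ and $Q$ a symmetric integer matrix. A function $F\colon\N^r\to\F$ has \emph{type} $(n_1,\dots,n_r)$ if there is a Gaussian $M$ such that
\[
F(k_1,\dots,k_r)=\sum_{\substack{\bd=(\bd^1,\dots,\bd^r)\\ \bd^s\in\N^{n_s},\ |\bd^s|=k_s}}M(\bd)\qb{|\bd|}{\bd}.
\]
We call $\bd^s$ the $s$-th \emph{block} of summation indices.
\end{definition}

Gaussians are closed under products, inverses and integer linear substitutions. Since $\prod_{k=1}^d(1-q^{-2k})=(-q)^{-d}q^{-d^2}(q^2)_d$, we have
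\[
P_{Q,S,A}(x)=\sum_{\bd}\frac{M(\bd)\,x^{|\bd|}}{(q^2)_{d_1}\cdots(q^2)_{d_n}}.
\]
So Theorem~\ref{thm:knots} says that $j\mapsto P_j(K_{u/v})$ has type $(u)$, and Theorem~\ref{thm:links} says that $j\mapsto(q^2)_jP_j(L_{u/v})$ has type $(2u)$.

\subsection{Rational tangles and links}\label{sec:rational}

We follow the conventions of \cite{SW}; see \cite{Mur} for the standard facts. A tangle has endpoints NW, NE, SE and SW, and the \emph{trivial tangle} consists of two vertical arcs. The top twist $T$ attaches a crossing to NW and NE, and the right twist $R$ attaches one to NE and SE. In both cases the over-strand runs from lower left to upper right. Words in $T$ and $R$ are read from right to left. They act on pairs of integers by
\[
T(m,n)=(m+n,n),\qquad R(m,n)=(m,m+n).
\]
By \emph{closure} we always mean joining NW to NE and SW to SE.

Let $u>v>0$ be coprime. The Euclidean algorithm gives a positive word $W'$ with $W'(0,1)=(u-v,v)$. The rational link $L_{u/v}$ is the closure of the tangle obtained by applying $RW'$ to the trivial tangle. On the sphere this is the same alternating diagram as the usual numerator closure of $TW'$. We write $K_{u/v}$ if it is a knot.

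Rational links are invertible, so we may assume that SW is an incoming endpoint. Exactly one of the other three is then incoming. The orientation is called $UP$, $OP$ or $RI$ according as this is SE, NE or NW. The trivial tangle can have orientation $UP$ or $OP$, and the closure requires $OP$ or $RI$.

\begin{lemma}\label{lem:pure}
Up to framing, $K_{u/v}$ is obtained by applying a positive word $W$ to the trivial $OP$ tangle and closing, where $W$ permutes NW, NE, SE trivially and $W(0,1)$ has second entry $u$.
\end{lemma}

\begin{proof}
Start from $RW'$. An extra $R$ at the beginning or an extra $T$ at the end adds only a kink, and does not change the second entry. So we can arrange that both the first and the last orientation are $OP$. Then $W$ fixes the incoming endpoint NE. The arc that starts at SW cannot end at SE, because the closure is a knot. Hence $W$ fixes NW as well.
\end{proof}

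\subsection{HOMFLY-PT skein theory}

In the web calculus of \cite{MOY}, a positive kink in a $j$-colored strand contributes the factor $f=(-q)^{-j}a^{-j}q^{j^2}$. As $f$ is a Gaussian in $j$, the framing does not affect the type of $P_j$. The $j$-colored unknot evaluates to
\begin{equation}\label{eq:unknot}
a^{-j}q^{j^2}\,(a^2q^{2-2j})_j\big/(q^2)_j .
\end{equation}
For each orientation $X$, the skein module of $j$-colored tangles has a basis of webs $X[j,k]$ with $0\le k\le j$. Here $UP[j,0]$ and $OP[j,0]$ are the trivial tangles, while $OP[j,j]$ and $RI[j,j]$ consist of two horizontal arcs. The twists act as follows (\cite{Wed1} and \cite[Section 2]{Wed2}, in the normalization of \cite[Section 2.3.2]{SW}):
\begin{align*}
T\,UP[j,k]&=\textstyle\sum_{h=k}^j(-q)^{h-j}q^{k^2}\qb{h}{k}\,UP[j,h],\\
T\,OP[j,k]&=\textstyle\sum_{h=k}^j(-q)^{h}a^kq^{k^2-2jk}\qb{h}{k}\,RI[j,h],\\
T\,RI[j,k]&=\textstyle\sum_{h=k}^j(-q)^{h}a^hq^{k^2-2jh}\qb{h}{k}\,OP[j,h],\\
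R\,UP[j,k]&=\textstyle\sum_{h=0}^k(-q)^{h-j}a^{h-j}q^{j^2+k^2-2hk}\qb{j-h}{k-h}\,OP[j,h],\\
R\,OP[j,k]&=\textstyle\sum_{h=0}^k(-q)^{h-j}a^{k-j}q^{(j-k)^2+2h(j-k)}\qb{j-h}{k-h}\,UP[j,h],\\
R\,RI[j,k]&=\textstyle\sum_{h=0}^k(-q)^{h}q^{k^2-j^2+2h(j-k)}\qb{j-h}{k-h}\,RI[j,h].
\end{align*}
Closing a web, evaluating it and dividing by \eqref{eq:unknot} defines a linear functional $\Cl$ for the orientations $OP$ and $RI$. It sends a tangle to the invariant $P_j$ of its closure.

\section{Quivers and rational tangles}\label{sec:tangles}

We first merge the six twist rules into two. Let $V_j$ be the space of polynomials in $\xi$ of degree at most $j$ over $\F$. Define operators on $V_j$ by
\[
\sT\xi^k=\sum_{h=k}^j\qb{j-k}{j-h}\eps_{j-h}\,\xi^h,\qquad
\sR\xi^k=\sum_{h=0}^k\qb{k}{h}\frac{\eps_{k-h}}{\eps_k}\,\xi^h,\qquad
D_z\xi^k=z^{2k-j}\xi^k .
\]
For a triple $\bz=(z_1,z_2,z_3)$ of nonzero scalars, put
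\[
\rho_{\bz}(T)=\sT D_{z_2},\quad T\bz=(z_2,z_1,z_3),\qquad\qquad
\rho_{\bz}(R)=\sR D_{z_2},\quad R\bz=(z_1,z_3,z_2).
\]
Extend $\rho$ to the free group on $T$ and $R$ by the rule $\rho_{\bz}(W_2W_1)=\rho_{W_1\bz}(W_2)\rho_{\bz}(W_1)$.

The scalars that will occur are the three \emph{labels}
\[
q^j,\qquad aq^{-j},\qquad z_0:=a^{-1}q^{j-2}.
\]
The triple of an orientation lists NW, NE, SE in this order, with $q^j$ for an outgoing endpoint and $aq^{-j}$ for the incoming one. The label $z_0$ should be thought of as belonging to SW.

\begin{lemma}\label{lem:twist}
Identify the three skein modules with $V_j$ by
\[
OP[j,k]=a^{-k}q^{k^2}\qb{j}{k}\xi^k,\qquad\qquad X[j,k]=q^{k^2-2jk}\qb{j}{k}\xi^k\quad\text{for }X=UP,\,RI.
\]
On a tangle with triple $\bz$, the twists then act as $\rho_{\bz}(T)$ and $\rho_{\bz}(R)$, multiplied by the following Gaussians in $j$:
\[
\begin{array}{c|ccc}
 & UP & OP & RI\\ \hline
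T & 1 & (-q)^ja^jq^{-2j^2} & (-q)^j\\
R & (-q)^{-j}a^{-j}q^{2j^2} & (-q)^{-j} & 1
\end{array}
\]
\end{lemma}

\begin{proof}
Substitute into the twist rules, using $\qb{h}{k}\qb{j}{h}=\qb{j}{k}\qb{j-k}{j-h}$ and $\qb{j-h}{k-h}\qb{j}{h}=\qb{j}{k}\qb{k}{h}$. The result is
\[
T\xi^k=\mu\,z_2^{2k}\sum_h\qb{j-k}{j-h}(-q)^hq^{h^2-2hj}\xi^h,\qquad
R\xi^k=\nu\,z_2^{2k}\sum_h\qb{k}{h}(-q)^hq^{h^2-2hk}\xi^h,
\]
where $\mu=(-q)^{-j},1,1$ and $\nu=f,f,q^{-j^2}$ for $UP,OP,RI$ respectively. The table lists $\mu z_2^j/\eps_j$ and $\nu z_2^j$.
\end{proof}

We write $\lambda$ for the product of these Gaussians over the crossings of a rational tangle. The tangle given by a word $W$ and an initial triple $\bz$ thus equals $\lambda\,\rho_{\bz}(W)1$.

\begin{lemma}\label{lem:ops}
Let $F$ have type $(n_1,\dots,n_r)$.
\begin{enumerate}
\item[(i)] The product of $F$ with a Gaussian has the same type.
\item[(ii)] The function $\qb{h+h'}{h}F(h+h',k_2,\dots)$ of $(h,h',k_2,\dots)$ has type $(n_1,n_1,n_2,\dots)$.
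\item[(iii)] The function $\sum_{k_1+k_2=k}F(k_1,k_2,\dots)$ of $(k,k_3,\dots)$ has type $(n_1+n_2,n_3,\dots)$.
\item[(iv)] The function $F(0,k_2,\dots)$ has type $(n_2,\dots)$.
\end{enumerate}
The same holds with the variables in any other order.
\end{lemma}

\begin{proof}
Only (ii) needs an argument. Apply \eqref{eq:vdm} to the block $\bd^1$. The binomials on the right of \eqref{eq:vdm} turn $\qb{|\bd|}{\bd}$ into $\qb{|\bd|}{\mathbf{b},\mathbf{e},\bd^2,\dots}$, and the new Gaussian is $q^{2\sum_{r<s}e_rb_s}M(\mathbf{b}+\mathbf{e},\bd^2,\dots)$.
\end{proof}

We regard a family of polynomials $g_j\in V_j$, $j\ge0$, as a function on $\N^2$, by letting $g(k,l)$ be the coefficient of $\xi^k$ in $g_{k+l}$.

\begin{theorem}\label{thm:tangle}
Let $\bz$ be any triple of labels and $W$ a positive word. Then the family $\rho_{\bz}(W)1$ has type $W(0,1)$.
\end{theorem}

\begin{proof}
The constant family $1$ has type $(0,1)$. For a label $z$, the operator $D_z$ multiplies $g(k,l)$ by $z^{k-l}$. This is a Gaussian, because $q^{j(k-l)}=q^{k^2-l^2}$. Next,
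\begin{equation}\label{eq:pascal}
\begin{aligned}
(\sT g)(h,l)&=\sum_{k+i=h}\eps_l\qb{i+l}{i}\,g(k,i+l),\\
(\sR g)(h,l)&=\sum_{i+l'=l}\frac{\eps_i}{\eps_{h+i}}\qb{h+i}{i}\,g(h+i,l').
\end{aligned}
\end{equation}
By parts (ii), (i) and (iii) of Lemma~\ref{lem:ops}, these operators take type $(m,n)$ to the types $(m+n,n)$ and $(m,m+n)$.
\end{proof}

\section{Quivers and rational links}\label{sec:links}

The change of basis is built from the following operators on $V_j$:
\begin{gather*}
J\xi^k=\xi^{j-k},\qquad E\xi^k=\eps_k\xi^k,\qquad N_w\xi^k=(w^2)_k\,\xi^k,\\
B_w\xi^k=\sum_{i=0}^k\qb{k}{i}\eps_i\,w^{2i}\xi^{k-i}=\prod_{i=0}^{k-1}(\xi-w^2q^{2i}).
\end{gather*}
The $B_w$ commute with each other, since $B_w=\sum_i\eps_iw^{2i}\partial^i/(q^2)_i$ for the operator $\partial\xi^k=(1-q^{2k})\xi^{k-1}$. The definitions and the second formula in \eqref{eq:binom} give
\begin{equation}\label{eq:easy}
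JD_z=D_z^{-1}J,\qquad B_wD_z=D_zB_{wz},\qquad \sR E=B_1,\qquad \sR^{-1}\xi^k=(\xi)_k .
\end{equation}
Three more identities are needed. Each is one application of \eqref{eq:binom}, and we check them in Section~\ref{sec:prooflemma}.

\begin{lemma}\label{lem:identities}
Let $z$ be a label and $w=q^{1-j}z$. Then $N_w$ is invertible, and
\begin{enumerate}
\item[(a)] $\sR^{-1}\sT\sR^{-1}=\sT\sR^{-1}\sT=\eps_jJ$,
\item[(b)] $N_w^{-1}\,\sR\,N_w=\sR B_w$,
\item[(c)] $N_w^{-1}\,\sT D_z\sT\,N_w=(-1)^j\,\sT ED_w$.
\end{enumerate}
\end{lemma}

By (a), the two operators
\[
\rho_{\bz}(TR^{-1}T)=\sT\sR^{-1}\sT D_{z_2}\qquad\text{and}\qquad\rho_{\bz}(R^{-1}TR^{-1})=D_{z_2}^{-1}\sR^{-1}\sT\sR^{-1}
\]
are equal. Hence $\rho_{\bz}(W)$ depends only on the image of $W$ in the braid group on three strands, with $T=\sigma_1$ and $R=\sigma_2^{-1}$.

To any triple of labels $\bz$ we attach
\[
w=q^{1-j}z_1,\qquad c=wz_2,\qquad G_{\bz}=\sR^{-1}N_w^{-1}.
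\]
If $\bz$ is the triple of an orientation, we also put
\[
\bz^*=(z_0,z_3,z_2),\qquad \Phi_{\bz}=G_{\bz^*}^{-1}\,D_c\,G_{\bz}.
\]
In this case $z_0z_1z_2z_3=q^{2j-2}$, so passing from $\bz$ to $\bz^*$ replaces $c$ by $1/c$.

\begin{proposition}\label{prop:symmetry}
If $\bz$ is the triple of an orientation and $W$ is a pure braid, then
\[
\Phi_{\bz}\,\rho_{\bz}(W)=\rho_{\bz^*}(W)\,\Phi_{\bz}.
\]
\end{proposition}

\begin{proof}
The pure braid group is generated by $T^2$, $R^2$ and $R^{-1}T^2R$. Both $R$ and $T^2$ commute with $\bz\mapsto\bz^*$, and neither changes $G_{\bz}$. It therefore suffices to prove $\Phi_{W\bz}\rho_{\bz}(W)=\rho_{\bz^*}(W)\Phi_{\bz}$ for $W=R$ and $W=T^2$.

Put $Y_c=B_c\sR=B_cB_1E^{-1}$. For any triple of labels, Lemma~\ref{lem:identities} and \eqref{eq:easy} give
\begin{align*}
G_{\bz}\,\rho_{\bz}(R)\,G_{\bz}^{-1}&=B_wD_{z_2}\sR=D_{z_2}Y_c,\\
G_{\bz}\,\rho_{\bz}(T^2)\,G_{\bz}^{-1}&=(-1)^j\sR^{-1}\sT ED_c\sR=(-1)^j\eps_j\,JB_1D_c\sR=(-1)^j\eps_j\,JD_cY_c .
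\end{align*}
The two claims thus become
\[
D_{wz_3}\cdot D_{z_2}Y_c=D_{z_3}Y_{1/c}\cdot D_c\qquad\text{and}\qquad
D_c\cdot JD_cY_c=JD_{1/c}Y_{1/c}\cdot D_c .
\]
Each is equivalent to $D_cY_cD_c^{-1}=Y_{1/c}$. This holds because $D_cY_cD_c^{-1}=B_1B_{1/c}E^{-1}$ and the operators $B_1$ and $B_{1/c}$ commute.
\end{proof}

Next we identify the closure. Let $\bz$ be the triple of $OP$ or $RI$, so that $z_1z_2=a$ and $c=aq^{1-j}$. For $g\in V_j$, let $\psi(g)$ be the value of the polynomial $G_{\bz}g$ at $\xi=c^2$. The operator $G_{\bz^*}^{-1}$ sends every $\xi^k$ to a polynomial with constant term $1$, and all $G$'s fix the polynomial $1$. Therefore
\begin{equation}\label{eq:constant}
(\Phi_{\bz}g)|_{\xi=0}=(D_cG_{\bz}g)|_{\xi=1}=c^{-j}\psi(g),\qquad\qquad \Phi_{\bz}1=c^{-j}.
\end{equation}

\begin{lemma}\label{lem:closure}
We have $\Cl=\kappa\,\dfrac{(w^2)_j}{(q^2)_j}\,\psi$, where $\kappa=1$ for $OP$ and $\kappa=a^{-j}q^{2j^2}$ for $RI$. In particular $\Cl=\psi$ for $OP$, where $w=q$.
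\end{lemma}

\begin{proof}
The operator $\rho_{\bz}(T^2)$ is triangular, with the distinct diagonal entries $\eps_{j-k}^2a^{2k-j}$, and $\xi^j$ is an eigenvector. Up to scale, it therefore has only one left eigenvector that does not vanish on $\xi^j$.

The functional $\Cl$ is a left eigenvector, because top twists become kinks in the closure. Taking the constant term is a left eigenvector of the triangular operator $\rho_{\bz^*}(T^2)$. By Proposition~\ref{prop:symmetry} and \eqref{eq:constant}, $\psi$ is then a left eigenvector of $\rho_{\bz}(T^2)$ too.

It remains to compare the two on $\xi^j$. We have $\psi(\xi^j)=(c^2)_j/(w^2)_j\neq0$. The webs $OP[j,j]=a^{-j}q^{j^2}\xi^j$ and $RI[j,j]=q^{-j^2}\xi^j$ close to two circles, so $\Cl$ takes the value \eqref{eq:unknot} on them. This gives $\Cl(\xi^j)=\kappa\,(c^2)_j/(q^2)_j$.
\end{proof}

\begin{theorem}\label{thm:entry}
Let a rational knot $K$ be given by a word $W$ as in Lemma~\ref{lem:pure}, with the blackboard framing. Then
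\[
P_j(K)=\lambda\cdot\big(\rho_{\bz^*}(W)1\big)\big|_{\xi=0},\qquad\text{where }\ \bz^*=(a^{-1}q^{j-2},\,q^j,\,aq^{-j}).
\]
\end{theorem}

\begin{proof}
Let $\bz$ be the triple of $OP$. By Lemmas~\ref{lem:twist} and~\ref{lem:closure}, $P_j(K)=\lambda\,\psi(\rho_{\bz}(W)1)$. Since $W$ is a pure braid, \eqref{eq:constant} and Proposition~\ref{prop:symmetry} show that this is the constant term of
\[
\lambda c^j\,\Phi_{\bz}\rho_{\bz}(W)1=\lambda c^j\,\rho_{\bz^*}(W)\Phi_{\bz}1=\lambda\,\rho_{\bz^*}(W)1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knots}]
By Theorem~\ref{thm:tangle}, the family $g=\rho_{\bz^*}(W)1$ has type $(m,u)$ for some $m$. By Theorem~\ref{thm:entry} and Lemma~\ref{lem:ops}, $P_j(K)=\lambda\,g(0,j)$ has type $(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:links}]
Use the word $RW'$ of Section~\ref{sec:rational}, and let $\bz$ be the triple of the final orientation. By Lemma~\ref{lem:twist} and Theorem~\ref{thm:tangle}, $P_j(L_{u/v})=\lambda\,\Cl(\sR g)$ for a family $g$ of type $(u-v,v)$. Lemma~\ref{lem:identities}(b) says that $G_{\bz}\sR=B_wN_w^{-1}$, so
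\[
\psi(\sR\xi^k)=\frac{\prod_{i=0}^{k-1}(c^2-w^2q^{2i})}{(w^2)_k}=\frac{c^{2k}\,(z_2^{-2})_k}{(w^2)_k}.
\]
Lemma~\ref{lem:closure} now gives
\[
(q^2)_j\,P_j(L_{u/v})=\lambda\kappa\sum_{k+l=j}g(k,l)\,c^{2k}\,(z_2^{-2})_k\,(w^2q^{2k})_l .
\]
Expand the two Pochhammer symbols by \eqref{eq:binom}. This introduces the binomials $\qb{k}{h}$ and $\qb{l}{i}$, and all other factors are Gaussians in $(h,k-h,i,l-i)$. By Lemma~\ref{lem:ops}, the summand has type $(u-v,u-v,v,v)$ in these variables, and the sum has type $(2u)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:identities}}\label{sec:prooflemma}

The scalar $w^2$ is one of $q^2$, $a^2q^{2-4j}$ and $a^{-2}q^{-2}$, so $(w^2)_k\neq0$. We write $\sT_{hk}$ and $\sR_{hk}$ for the coefficients of $\xi^h$ in $\sT\xi^k$ and $\sR\xi^k$.

(a) Let $l=j-k$. Since $(\xi)_{k+i}=(\xi)_k(q^{2k}\xi)_i$, the formulas \eqref{eq:binom} give
\[
\sR^{-1}\sT\xi^k=\sum_{i}\qb{l}{i}\eps_{l-i}(\xi)_{k+i}=\eps_l\,(q^{2k}\xi)^l(\xi)_k=\frac{\eps_j}{\eps_k}\,\xi^l(\xi)_k=\eps_j\,J\sR\xi^k .
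\]
Thus $\sR^{-1}\sT\sR^{-1}=\eps_jJ$. Moreover $J\sT J\xi^k=(\xi)_k$, so conjugation by $J$ exchanges $\sT$ and $\sR^{-1}$. This yields the other equality.

(b) The coefficient of $\xi^h$ in $\sR B_w\xi^k$ is
\[
\sum_i\qb{k}{i}\eps_iw^{2i}\qb{k-i}{h}\frac{\eps_{k-i-h}}{\eps_{k-i}}
=\sR_{hk}\sum_i\qb{k-h}{i}\eps_i\,(w^2q^{2h})^i
=\sR_{hk}\,\frac{(w^2)_k}{(w^2)_h}.
\]

(c) For $0\le n\le j$ we have $\eps_{j-n}z^{2n-j}=(-1)^j\eps_nw^{2n-j}$. Taking $n=k+i$, the coefficient of $\xi^h$ in $\sT D_z\sT\xi^k$ is
\begin{align*}
\sT_{hk}\sum_i\qb{h-k}{i}\eps_{j-k-i}\,z^{2k+2i-j}
&=(-1)^j\,\sT_{hk}\,\eps_kw^{2k-j}\sum_i\qb{h-k}{i}\eps_i\,(w^2q^{2k})^i\\
&=(-1)^j\,\sT_{hk}\,\eps_kw^{2k-j}\,\frac{(w^2)_h}{(w^2)_k}.
\end{align*}
This completes the proof. \qed

\subsection{Quivers and HOMFLY-PT homology}\label{sec:homology}

We use two known results. The signature $\sigma$ is normalized to be $-2$ on the positive trefoil.
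\begin{itemize}
\item The reduced HOMFLY-PT homology of a rational knot $K$, whose Euler characteristic is the zero-framed $P_1(K)$, is supported in the degrees with $2\,\mathrm{gr}_t-2\,\mathrm{gr}_a-\mathrm{gr}_q=\sigma(K)$. This is \cite[Corollary 1]{Ras}, in the grading conventions of \cite{SW}.
\item A reduced alternating knot diagram with $n_+$ positive crossings and $s$ circles in its all-A smoothing has $\sigma=s-1-n_+$ \cite{Tra,Lee}. Kinks do not change $s-n_+$, so they may be allowed.
\end{itemize}
Define the \emph{degree} of the $i$-th variable of a Gaussian as $S_i-Q_{ii}-2A_i$. Degrees add under products, and $f$ has degree $0$. In Lemma~\ref{lem:ops}(ii), both halves of a split index keep its degree, because the power of $q$ in \eqref{eq:vdm} has no square terms.

\begin{proposition}\label{prop:degree}
In the expansion of $P_j(K)$ constructed above, every summation index has degree $\sigma(K)$.
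\end{proposition}

\begin{proof}
Say that an expansion of $g(k,l)$ has \emph{level} $\delta$ if the indices of its first block have degree $\delta+2$ and those of its second block have degree $\delta$. The constant family has level $0$. For each of the three labels, $z^{k-l}$ has degree $-1$ in $k$ and $+1$ in $l$. So after applying $D_z$, all indices have degree $\delta+1$. In \eqref{eq:pascal}, the factor $\eps_l$ then lowers the new second block by $2$, and the factor $\eps_i/\eps_{h+i}$ raises the new first block by $2$. Thus $T$ lowers the level by one and $R$ raises it by one. If $W$ has $n_T$ top twists and $n_R$ right twists, all indices of $g(0,j)$ have degree $n_R-n_T$.

The positive crossings are $T$ on $UP$ and $R$ on $UP$ or $OP$. The table in Lemma~\ref{lem:twist} shows that $\lambda$ gains degree $+1$ from each negative top twist, $-1$ from each positive right twist, and $0$ from the other crossings. The total degree is therefore $n_R-n_+$.

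Finally, the A-smoothing of each crossing is the vertical one. It erases a top twist and creates one circle from a right twist. Hence $s=n_R+1$, and $n_R-n_+=\sigma(K)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homology}]
By Proposition~\ref{prop:degree}, the triples $(A_i,-S_i-Q_{ii},-Q_{ii})$ lie in the plane that supports the homology. Since $\sigma(K)$ is even, $S_i\equiv Q_{ii}\pmod 2$. The polynomial $P_1(K)$ is invariant under $q\mapsto q^{-1}$, so
\[
P_1(K)=\sum_{i=1}^u(-1)^{Q_{ii}}a^{A_i}q^{-S_i-Q_{ii}}.
\]
On that plane the $a$- and $q$-degrees determine the $t$-degree. No terms can cancel, either in this sum or in the Euler characteristic of the homology. The two multisets of degrees therefore agree.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{The trefoil}

For $K_{3/1}$, take $W=RT^2R$. The diagram has writhe $4$, and $\lambda=(-q)^{-2j}a^{-j}q^{2j^2}$. Theorem~\ref{thm:entry} asks for the constant term of
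\[
\sR D_{aq^{-j}}\,\sT D_{z_0}\,\sT D_{aq^{-j}}\,\sR D_{q^j}\,1 .
\]
Let the two top twists produce the monomials $\xi^{d_1}$ and $\xi^{d_1+d_2}$. After multiplying by $\lambda f^{-4}$, we obtain the zero-framed polynomial
\[
P_j=(-q)^{2j}a^{2j}q^{-2j^2}\sum_{d_1+d_2+d_3=j}\qb{j}{d_1,d_2,d_3}\,\eps_{d_2+d_3}\,\eps_{d_3}\,a^{2d_2}\,q^{2(d_2+d_3-d_1)-2jd_2}.
\]
The quiver data are
\[
S=(0,3,2),\qquad A=(2,4,2),\qquad Q=-\begin{pmatrix}2&3&2\\3&3&2\\2&2&0\end{pmatrix}.
\]
All three indices have degree $-2$. Up to reordering, these are the zero-framed data of \cite[Section 5.1]{SW}.

\subsection{The figure-eight knot}

For $K_{5/3}$, take $W=R^2T^2$. The writhe is $0$ and $\lambda=1$, so for every $j$ the polynomial $P_j$ is the constant term of
\[
\sR D_{aq^{-j}}\,\sR D_{q^j}\,\sT D_{z_0}\,\sT D_{q^j}\,1 .
\]
For $j=1$ the matrices in the basis $1,\xi$ are
\[
\sT=\begin{pmatrix}-1&0\\1&1\end{pmatrix},\qquad
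\sR=\begin{pmatrix}1&1\\0&-1\end{pmatrix},\qquad
D_z=\begin{pmatrix}z^{-1}&0\\0&z\end{pmatrix}.
\]
Five paths through the product contribute to its upper left entry, one for each vertex of the quiver. Their sum is $a^2-q^2+1-q^{-2}+a^{-2}$.

\begin{thebibliography}{KRSS2}

\bibitem[AK]{AK} S.~Albeverio and A.~Kosyak, \emph{$q$-Pascal's triangle and irreducible representations of the braid group $B_3$ in arbitrary dimension}, arXiv:0803.2778.

\bibitem[E]{E} A.~I. Efimov, \emph{Cohomological Hall algebra of a symmetric quiver}, Compos. Math. 148 (2012).

\bibitem[H1]{H1} J.~A. Higgins, \emph{A geometric approach to the links-quivers correspondence I: Rational tangles}, arXiv:2603.01303.

\bibitem[H2]{H2} J.~A. Higgins, \emph{A geometric approach to the links-quivers correspondence II: Rational links}, arXiv:2603.01312.

\bibitem[KS]{KS} M.~Kontsevich and Y.~Soibelman, \emph{Cohomological Hall algebra, exponential Hodge structures and motivic Donaldson--Thomas invariants}, Commun. Number Theory Phys. 5 (2011).

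\bibitem[KRSS1]{KRSS1} P.~Kucharski, M.~Reineke, M.~Sto\v{s}i\'c and P.~Su{\l}kowski, \emph{BPS states, knots and quivers}, Phys. Rev. D 96 (2017).

\bibitem[KRSS2]{KRSS2} P.~Kucharski, M.~Reineke, M.~Sto\v{s}i\'c and P.~Su{\l}kowski, \emph{Knots-quivers correspondence}, Adv. Theor. Math. Phys. 23 (2019), arXiv:1707.04017.

\bibitem[Law]{Law} R.~J. Lawrence, \emph{Homological representations of the Hecke algebra}, Comm. Math. Phys. 135 (1990).

\bibitem[Lee]{Lee} E.~S. Lee, \emph{An endomorphism of the Khovanov invariant}, Adv. Math. 197 (2005).

\bibitem[LM]{LM} W.~B.~R. Lickorish and K.~C. Millett, \emph{A polynomial invariant of oriented links}, Topology 26 (1987).

\bibitem[MOY]{MOY} H.~Murakami, T.~Ohtsuki and S.~Yamada, \emph{Homfly polynomial via an invariant of colored plane graphs}, Enseign. Math. 44 (1998).

\bibitem[Mur]{Mur} K.~Murasugi, \emph{Knot theory and its applications}, Birkh\"auser, 1996.

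\bibitem[Ras]{Ras} J.~Rasmussen, \emph{Some differentials on Khovanov--Rozansky homology}, Geom. Topol. 19 (2015).

\bibitem[SW]{SW} M.~Sto\v{s}i\'c and P.~Wedrich, \emph{Rational links and DT invariants of quivers}, Int. Math. Res. Not., doi:10.1093/imrn/rny289, arXiv:1711.03333.

\bibitem[SW2]{SW2} M.~Sto\v{s}i\'c and P.~Wedrich, \emph{Tangle addition and the knots-quivers correspondence}, J. Lond. Math. Soc. 104 (2021).

\bibitem[Ter]{Ter} P.~Terwilliger, \emph{Leonard pairs from 24 points of view}, Rocky Mountain J. Math. 32 (2002), arXiv:math/0406577.

\bibitem[Tra]{Tra} P.~Traczyk, \emph{A combinatorial formula for the signature of alternating diagrams}, Fund. Math. 184 (2004), 311--316.

\bibitem[Wed1]{Wed1} P.~Wedrich, \emph{Categorified $\mathfrak{sl}_N$ invariants of colored rational tangles}, Algebr. Geom. Topol. 16 (2016).

\bibitem[Wed2]{Wed2} P.~Wedrich, \emph{$q$-holonomic formulas for colored HOMFLY polynomials of 2-bridge links}, J. Pure Appl. Algebra 223 (2019), arXiv:1410.3769.

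\end{thebibliography}

\end{document}
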